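\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remarkk}[theo]{Remark}
\newenvironment{rem}{\begin{remarkk}\rm}{\end{remarkk}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title{Isotrivial pencils and foliations of volume zero on surfaces of general type.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In 1891 Poincar\'e asked how to recognize whether a polynomial differential equation in the plane has a rational first integral. He observed that it would suffice to bound the degree of its algebraic solutions. M. Carnicer (\cite{Car}) gave such a bound when there are no dicritical singularities. Examples of A. Lins Neto (\cite{LN}) show that in general the degree of the equation and the analytic type of its singularities are not enough.

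The birational theory of M. McQuillan, L. G. Mendes and M. Brunella (\cite{McQ}, \cite{Men}, \cite{Bru15}) divides foliations on surfaces into those of positive volume, called of general type, and those of volume zero. For plane foliations of general type with a rational first integral, J. V. Pereira (\cite{Per}) and Pereira and R. Svaldi (\cite{PS}) bounded the degree of the leaves. Their bounds depend on the genus of the leaves and on the degree of the foliation, and they exclude isotrivial pencils, which have volume zero.

We consider here Poincar\'e's problem for foliations of volume zero on a surface of general type. Such a foliation is known to be either an isotrivial pencil, possibly with base points, or a Hilbert modular foliation. This description is only birational. It does not bound the degree of the foliation or of its invariant curves on the minimal model, and it does not say how many such foliations one surface can carry. Our first main result is

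\begin{theo}\label{main}
Let $S$ be a minimal complex surface of general type, with Chern numbers $c_1^2$ and $c_2$.

1) There are only finitely many foliations of volume zero on $S$. In particular, $S$ has only finitely many isotrivial pencils. If $c_1^2>2c_2$, there are no such foliations.

2) Every foliation $\FF$ of volume zero on $S$ satisfies $K_\FF\cdot K_S\le c_2$.

3) Every irreducible curve $C$ invariant by such a foliation satisfies
$$K_S\cdot C\le 42\,c_2.$$

4) The geometric genus $g$ of the general member of an isotrivial pencil on $S$ satisfies
$$g-1\le 42\,c_2^2/c_1^2 .$$
The bounds in 2), 3) and 4) are attained for infinitely many values of $c_2$.
\end{theo}

The bound in 3) does not depend on the foliation at all. It comes from the following inequality, which holds for foliations of any volume and with arbitrary singularities.

\begin{theo}\label{ineq}
Let $\FF$ be a foliation on a smooth complex projective surface $X$ which is not birationally ruled. Then
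$$\vol(\FF)\ \ge\ K_\FF\cdot K_X-c_2(X).$$
\end{theo}

The volume is defined on a resolution of the singularities of $\FF$, which may require any number of blow ups. The right hand side is computed on $X$ itself.

The closest earlier results concern isotrivial fibrations without base points. F. Serrano (\cite{Ser}) and F. Polizzi (\cite{Pol}) computed their invariants and proved inequalities of the form $K^2\le 8\chi$ for relatively minimal models. I. Bauer and R. Pignatelli (\cite{BP12}, \cite{BP16}) studied the $(-1)$-curves on resolutions of quotients $(C_1\times C_2)/G$, and raised the question of bounding these surfaces in terms of $p_g$ and $q$. In lemma \ref{centres} we use their observation that a rational curve on such a quotient passes at least three times through the singular points. The exceptional curves of these resolutions are rational, but Y. Miyaoka's bound for the degree of arbitrary rational curves (\cite{Miy08}) requires $c_1^2>c_2$. We make no such assumption.

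We do not solve Poincar\'e's problem in general. Theorem \ref{main} says nothing about invariant curves of foliations of positive volume, or about the projective plane.

In section 2 we collect the known facts that we need, and in section 3 we prove theorem \ref{ineq}. The numerical parts of theorem \ref{main} are proved in section 4 and the finiteness in section 5. The last section shows that the bounds are sharp and that general type is needed.

\section{Basic invariants of foliations.}

We work over $\CC$. The basic reference for this section is \cite{Bru15}.

\begin{definition}
A {\em foliation} $\FF$ on a smooth projective surface $X$ is given by a line bundle $K_\FF$ and a section of $T_X\otimes K_\FF$ with isolated zeros, taken up to a scalar. The zeros are the {\em singular points} of $\FF$. We write $m(\FF)$ for their number, counted with multiplicities.
\end{definition}

Since $m(\FF)=c_2(T_X\otimes K_\FF)$, we have
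\begin{equation}\label{count}
K_\FF\cdot K_X-c_2(X)=K_\FF^2-m(\FF).
\end{equation}
A foliation on $X$ induces one on every smooth surface $Y$ birational to $X$, which we denote by $\FF_Y$. We shall use the following results.

\begin{itemize}
\item (\cite{Bru15}, chapter 2) Let $\sigma:X'\to X$ be the blow up of a singular point at which a local generator of $\FF$ vanishes to order $a\ge1$, and let $E$ be the exceptional curve. Then
$$K_{\FF_{X'}}=\sigma^*K_\FF-(l-1)E,$$
where $l=a$ if $E$ is invariant and $l=a+1$ if it is not.

\item (Camacho--Sad formula, \cite{CS}) If $E$ is a smooth compact invariant curve, then $E^2$ is the sum of the indices $CS(E,p)$ over the singular points $p\in E$. Suppose that $\FF$ is generated near $p$ by $x\alpha\,\partial_x+y\beta\,\partial_y$, with $\alpha,\beta$ holomorphic and $\alpha(p)\ne0$. Then the index of $\{y=0\}$ is $\beta(p)/\alpha(p)$.

\item (Seidenberg, \cite{Sei}) A finite sequence of blow ups at singular points yields a foliation with only reduced singularities. We call it a reduced model.

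\item (Miyaoka, \cite{Miy87}; \cite{Bru15}, chapter 7) If $X$ is not birationally ruled, then $K_\FF$ is pseudoeffective.
\end{itemize}

\begin{definition}
The {\em volume} of $\FF$ is
$$\vol(\FF):=\limsup_{n\to\infty}\frac{2\,h^0(Y,nK_{\FF_Y})}{n^2},$$
where $\FF_Y$ is a reduced model. It does not depend on the reduced model.
\end{definition}

A {\em pencil} is a dominant rational map to a curve with irreducible general member. It is {\em isotrivial} if the normalizations of its general members are mutually isomorphic. We identify a pencil with the foliation that it defines.

Let $\HH$ be the upper half plane. A {\em Hilbert modular foliation} is birational to one of the two foliations induced by the product structure on a compactification of $\HH^2/\Gamma$. Here $\Gamma\subset PSL_2(\RR)^2$ is an irreducible lattice, which may be cocompact and may have torsion.

\begin{theo}[\cite{McQ}, \cite{Men}, \cite{Bru03}; see \cite{Bru15}, chapter 9]\label{class}
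A foliation of volume zero is birational to one of the following:

a) a rational or an elliptic fibration;

b) a foliation transverse to the general fibre of such a fibration;

c) a foliation whose pull back under a generically finite map from a smooth projective surface is generated by a global holomorphic vector field;

d) an isotrivial fibration of genus at least two;

e) a Hilbert modular foliation.

Conversely, the foliations in this list have volume zero.
\end{theo}

\begin{rem}\label{hodge}
Let $S$ be minimal of general type. By the Hodge index theorem, only finitely many numerical classes $L$ have $|K_S\cdot L|$ bounded and $L^2$ bounded from below.

It follows that $S$ contains only finitely many irreducible rational curves $C$ with $K_S\cdot C\le d$. Indeed, adjunction gives $C^2\ge-2-d$, so these curves form a constructible subset of a Hilbert scheme of finite type. If this subset were infinite, $S$ would be covered by rational curves.
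\end{rem}

\section{A lower bound for the volume}

The quantity $K_\FF\cdot K_X-c_2(X)$ can decrease under a blow up, but only by one, and only when the exceptional curve is invariant. Our first step is to show that these losses are paid for by singular points of the final foliation.

\begin{lemma}\label{tree}
Let $Y\to X$ be a birational morphism of smooth projective surfaces and let $\FF_Y$ be a foliation on $Y$. If $n$ of the irreducible exceptional curves are invariant, then $m(\FF_Y)\ge n$.
\end{lemma}

This is a form of the separatrix theorem, and the argument is of the kind used in \cite{Cam} and \cite{Tom}.

\medskip

{\em Proof.} Let $T=E_1\cup\dots\cup E_k$ be a connected component of the union of the invariant exceptional curves. It suffices to show that the singular points on $T$ have total multiplicity at least $k$.

The curve $T$ has simple normal crossings, its dual graph is a tree, and its intersection matrix is negative definite. Each of its $k-1$ double points lies on two invariant curves, so it is singular for $\FF_Y$. If the assertion fails, then these points have multiplicity one and $T$ contains no other singular point.

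At $p=E_i\cap E_j$ choose coordinates in which the two curves are the axes. A generator of $\FF_Y$ has the form $x\alpha\,\partial_x+y\beta\,\partial_y$, and multiplicity one means that $\alpha(p)\beta(p)\neq0$. Hence
$$CS(E_i,p)\cdot CS(E_j,p)=1.$$
Since the dual graph is a tree, we can therefore choose $r_1,\dots,r_k\in\CC^*$ with
$$r_j=-CS(E_i,p)\,r_i\qquad\mbox{whenever } p=E_i\cap E_j .$$
The Camacho--Sad formula then gives, for every $i$,
$$\Big(\sum_j r_jE_j\Big)\cdot E_i=r_i\Big(E_i^2-\sum_{p}CS(E_i,p)\Big)=0 .$$
This is impossible, because the intersection matrix is invertible. \hfill Q.E.D.

\begin{prop}\label{square}
Let $\FF$ be a foliation on a smooth projective surface $X$. Let $Y\to X$ be a sequence of blow ups, each centred at a singular point of the induced foliation. Then
$$K_\FF\cdot K_X-c_2(X)\le K_{\FF_Y}^2 .$$
\end{prop}

{\em Proof.} For a single blow up we have
$$K_{\FF_{X'}}\cdot K_{X'}=(\sigma^*K_\FF-(l-1)E)\cdot(\sigma^*K_X+E)=K_\FF\cdot K_X+l-1,$$
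while $c_2$ increases by one. So $K_\FF\cdot K_X-c_2(X)$ changes by $l-2$. This is at least $-1$ if $E$ is invariant, and at least $0$ otherwise.

Let $n$ be the number of invariant exceptional curves on $Y$. Summing over the blow ups and applying (\ref{count}) on $Y$, we get
$$K_\FF\cdot K_X-c_2(X)\le K_{\FF_Y}\cdot K_Y-c_2(Y)+n=K_{\FF_Y}^2-m(\FF_Y)+n .$$
We conclude by lemma \ref{tree}. \hfill Q.E.D.

\bigskip

{\em Proof of theorem \ref{ineq}.} Apply proposition \ref{square} to a reduced model given by Seidenberg's theorem. By Miyaoka's theorem $K_{\FF_Y}$ is pseudoeffective, so it has a Zariski decomposition $P+N$. Then
$$K_{\FF_Y}^2=P^2+N^2\le P^2=\vol(\FF).$$
\hfill Q.E.D.

\bigskip

In particular we have proved part 2) of theorem \ref{main}.

\begin{rem}
Let $S$ be minimal of general type and suppose $\vol(\FF)\le v$. Then $0\le K_\FF\cdot K_S\le c_2+v$, and $K_\FF^2\ge-c_2$ by (\ref{count}). By remark \ref{hodge}, there are only finitely many possibilities for the numerical class of $K_\FF$.
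\end{rem}

\section{The case: volume zero}

From now on $S$ is a minimal surface of general type and $\FF$ is a foliation of volume zero on $S$.

A surface of general type has no rational or elliptic fibration. A smooth projective surface dominating it is again of general type, so it has no nonzero holomorphic vector field. Thus only cases d) and e) of theorem \ref{class} occur.

In case d), $S$ is birational to $(C_1\times C_2)/G$, where the finite group $G$ acts faithfully on both curves and diagonally on the product. The pencil is the projection to $C_1/G$ (see \cite{Ser}). Both genera $g_1,g_2$ are at least two, since $C_1\times C_2$ dominates $S$. Lifting $G$ to the universal cover, we can write this quotient as $\HH^2/\Gamma$.

In both cases, therefore, $S$ is birational to a normal projective surface $X$, which is $\HH^2/\Gamma$ with finitely many cusps added if necessary. The lattice $\Gamma$ injects into both factors of $PSL_2(\RR)^2$, so the set $\Sigma\subset\HH^2$ of points with nontrivial stabilizer is discrete.

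We fix the following notation:
\begin{itemize}
\item $\rho:Y\to X$ is the minimal resolution, and $\Delta$ is its reduced exceptional divisor;
\item $\pi:Y\to S$ is the birational morphism to the minimal model, and $D:=\pi_*\Delta$;
\item $\FF'$ is the foliation on $S$ induced by the other factor of $\HH^2$. It is again of type d) or e), so it has volume zero.
\end{itemize}

\begin{lemma}\label{model}
1) The components of $\Delta$ are rational curves, and none of them is a smooth $(-1)$-curve.

2) The universal cover of $Y\setminus\Delta$ is $\HH^2\setminus\Sigma$.

3) Every component of $\Delta$ is invariant by both $\FF_Y$ and $\FF'_Y$.
\end{lemma}

{\em Proof.} The singular points of $X$ are the images of the points of $\Sigma$ and the cusps. They are resolved by chains and by cycles of rational curves respectively (\cite{vdG}, chapter II). Together with the minimality of $\rho$, this gives 1).

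For 2), note that $Y\setminus\Delta=(\HH^2\setminus\Sigma)/\Gamma$ and that $\HH^2\setminus\Sigma$ is simply connected.

Near a point of $\Sigma$ there are local coordinates $z_1,z_2$ on the two factors in which the stabilizer is generated by
$$(z_1,z_2)\mapsto(\zeta z_1,\zeta^qz_2).$$
Here $\zeta$ is a primitive $n$-th root of unity and $q$ is prime to $n$. The functions $z_1^n$ and $z_2^n$ are first integrals of the two foliations, and both vanish on the exceptional chain. So the chain is invariant by both.

In the standard charts $(u,v)$ of the resolution of a cusp, $\Delta$ is given by $uv=0$. Each of the two coordinates of $\HH^2$ has the form $(a\log u+b\log v)/2\pi i$ with $a,b>0$ (\cite{vdG}, chapter II). The corresponding foliation is defined by $a\,v\,du+b\,u\,dv$, and it leaves both axes invariant. This proves 3). \hfill Q.E.D.

\begin{prop}\label{tang}
We have $0\le K_S\cdot D\le 2c_2-c_1^2$.
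\end{prop}

{\em Proof.} The wedge product of the sections defining $\FF$ and $\FF'$ is a nonzero section of $K_\FF+K_{\FF'}-K_S$. It vanishes on every curve invariant by both foliations, hence on the reduced curve $D$. Since $K_S$ is nef, theorem \ref{ineq} gives
$$0\le K_S\cdot D\le K_S\cdot K_\FF+K_S\cdot K_{\FF'}-c_1^2\le 2c_2-c_1^2 .$$
\hfill Q.E.D.

\bigskip

In particular there is no foliation of volume zero if $c_1^2>2c_2$. We next bound the members of an isotrivial pencil.

\begin{prop}\label{pencil}
Let $C$ be the general member of an isotrivial pencil on $S$, and let $g$ be its geometric genus. Then $K_S\cdot C\le42c_2$ and $g-1\le42c_2^2/c_1^2$.
\end{prop}

{\em Proof.} Here $X=(C_1\times C_2)/G$. Let $A_i$ be a general fibre of $Y\to C_i/G$. Then
$$A_1\cong C_2,\qquad \pi_*A_1=C,\qquad g=g_2,\qquad A_1\cdot A_2=|G| .$$
Put $\kappa_i:=(2g_i-2)/|G|$. Hurwitz' bound on the order of an automorphism group gives $\kappa_i\ge1/42$.

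We claim that
\begin{equation}\label{dec}
K_{\FF'_Y}\equiv\kappa_1A_1+N,
\end{equation}
where $N$ is an effective $\QQ$-divisor supported on $\Delta$.

The quotient map $C_1\times C_2\to X$ is unramified in codimension one. So the canonical divisor $K'$ of the foliation induced by $\FF'$ on $X$ pulls back to $pr_1^*K_{C_1}$. Since $\rho(A_1)$ pulls back to $|G|$ fibres of $pr_1$, we obtain $\rho^*K'\equiv\kappa_1A_1$. It remains to show that $N:=K_{\FF'_Y}-\rho^*K'$ is effective.

In the coordinates of lemma \ref{model}, a local generator of $nK'$ is $(dz_1)^{\otimes n}$. The resolution is toric. The invariant vector field $z_1\partial_{z_1}$ lifts to it, and generates the one parameter subgroup in the direction $(1,0)$. The rays of the exceptional curves lie in the interior of the positive quadrant, so this subgroup acts nontrivially on each of these curves. Hence $z_1\partial_{z_1}$ generates $\FF'_Y$ at their general points. The value of $(dz_1)^{\otimes n}$ on this generator is the holomorphic function $z_1^n$. This proves (\ref{dec}).

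Now intersect (\ref{dec}) with the nef divisor $P:=\pi^*K_S$ and use theorem \ref{ineq}:
$$\kappa_1\,K_S\cdot C=\kappa_1\,P\cdot A_1\le K_S\cdot K_{\FF'}\le c_2 .$$
This gives the first inequality.

By symmetry, $\kappa_2\,P\cdot A_2\le c_2$. The divisor $M:=\kappa_1A_1+\kappa_2A_2$ therefore satisfies
$$P\cdot M\le2c_2,\qquad M^2=2\kappa_1\kappa_2|G|=4\kappa_1(g-1).$$
The Hodge index theorem gives $4\kappa_1(g-1)\,c_1^2\le4c_2^2$, and the second inequality follows. \hfill Q.E.D.

\bigskip

{\em Proof of parts 3) and 4) of theorem \ref{main}.} Part 4) is contained in proposition \ref{pencil}.

In case d), every irreducible invariant curve is a component of a member of the pencil. Since $K_S$ is nef, its degree is at most $42c_2$.

In case e), the projections of the irreducible lattice $\Gamma$ are dense in $PSL_2(\RR)$, so every leaf in $Y\setminus\Delta$ is dense. An irreducible invariant curve on $S$ is therefore a component of $D$, and proposition \ref{tang} applies. \hfill Q.E.D.

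\section{Finiteness of the foliations of volume zero}

We keep the notation of the previous section. We will show that $D$ determines the pair $(Y,\Delta)$ up to finitely many choices, and that this pair determines the two foliations.

Factor $\pi$ as
$$Y=Y_r\to Y_{r-1}\to\dots\to Y_0=S,$$
where $Y_i\to Y_{i-1}$ is the blow up of a point $p_i$, with exceptional curve $E_i$. Let $\Delta_i$ be the push forward of $\Delta$ to $Y_i$, so that $\Delta_0=D$. We call a point {\em bad} for a reduced curve if it is a singular point of the curve and is not an ordinary node.

\begin{lemma}\label{centres}
Every centre $p_i$ is bad for $\Delta_{i-1}$.
\end{lemma}

{\em Proof.} Suppose not, and let $i$ be the largest index for which $p_i$ is not bad. Then $\Delta_{i-1}$ misses $p_i$, or is smooth there, or has a node there. In each case $\Delta_i\cup E_i$ has normal crossings along $E_i$, so no point of $E_i$ is bad for $\Delta_i$. By the maximality of $i$, no later centre lies over $E_i$.

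Hence $E_i$ is a smooth $(-1)$-curve on $Y$. By lemma \ref{model} it is not contained in $\Delta$. It meets $\Delta$ in at most two points, so there is a nonconstant holomorphic map $\CC\to Y\setminus\Delta$. This map lifts to $\HH^2$, contradicting Liouville's theorem. \hfill Q.E.D.

\begin{lemma}\label{unique}
The surface $Y\setminus\Delta$ determines the unordered pair $\{\FF_Y,\FF'_Y\}$.
\end{lemma}

{\em Proof.} Suppose that $Y\setminus\Delta$ is uniformized both by $\HH^2\setminus\Sigma$ and by $\HH^2\setminus\Sigma'$. The two universal covering maps differ by a biholomorphism.

Identify $\HH^2$ with the bidisk. By Hartogs' theorem and the maximum principle, this biholomorphism and its inverse extend to holomorphic maps of the bidisk to itself. The extension is thus an automorphism of the bidisk. Every such automorphism preserves or exchanges the two product foliations. \hfill Q.E.D.

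\bigskip

{\em Proof of part 1) of theorem \ref{main}.} The curve $D$ is reduced, its components are rational, and $K_S\cdot D\le2c_2-c_1^2$. By remark \ref{hodge} there are finitely many possibilities for $D$.

Fix $D$, and let $D_i$ be its reduced total transform on $Y_i$. Lemma \ref{centres} shows by induction that $\Delta_i\subset D_i$. A point which is bad for a curve is bad for every reduced curve containing it. So $p_i$ is bad for $D_{i-1}$.

Consequently every $p_i$ is one of the finitely many proper or infinitely near points blown up in the minimal embedded normal crossing resolution of $D$. This leaves finitely many possibilities for $Y\to S$, and then for $\Delta\subset D_r$. By lemma \ref{unique}, each of them accounts for at most two foliations.

The case $c_1^2>2c_2$ was settled by proposition \ref{tang}. \hfill Q.E.D.

\section{Some examples}

\subsection{The bounds are sharp}

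{\bf Example 1.} We use A. Beauville's construction by free diagonal actions (\cite{Bea}). Let $G=PSL_2(\mathbb{F}_7)$, of order $168$, act on the Klein quartic $C_1$. Let $C_2$ be an unramified Galois cover with group $G$ of a curve of genus $h\ge2$. Such a cover exists because $G$ is generated by two elements, and its genus $g$ satisfies $g-1=168(h-1)$.

The diagonal action is free, so $S=(C_1\times C_2)/G$ is a minimal surface of general type with
$$c_2=8(h-1),\qquad c_1^2=16(h-1).$$
Let $\FF$ be the isotrivial fibration $S\to C_1/G$, with general fibre $C\cong C_2$. Then
$$K_\FF\cdot K_S=\frac{4(2g-2)}{168}=c_2,\qquad K_S\cdot C=2g-2=42c_2,\qquad g-1=\frac{42c_2^2}{c_1^2}.$$
This completes the proof of theorem \ref{main}.

\bigskip

{\bf Example 2.} Let $X\to B$ be a Kodaira fibration, and let $\FF$ be the foliation by its fibres. Then $m(\FF)=0$, and $K_\FF=K_{X/B}$ is nef and big. By (\ref{count}), equality holds in theorem \ref{ineq}, now with positive volume.

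\bigskip

{\bf Example 3.} Let $S\subset\PP^3$ be the Fermat surface $x^d+y^d+z^d+w^d=0$, with $d\ge5$ and hyperplane class $H$. The planes through the line $x=y=0$ cut an isotrivial pencil with $d$ base points. Its members are reduced, so $x\,dy-y\,dx$ has isolated zeros on $S$, and $K_\FF=K_S+2H$. Hence
$$K_\FF\cdot K_S=d(d-2)(d-4),\qquad c_2=d(d^2-4d+6).$$
The ratio tends to $1$, so the coefficient of $c_2$ in part 2) of theorem \ref{main} cannot be lowered for pencils with base points either.

\subsection{Surfaces which are not of general type}

{\bf Example 4.} For coprime $p,q\ge2$, the curves $x^p+y^q=t$ form an isotrivial pencil on $\PP^2$, of genus $(p-1)(q-1)/2$. So on the plane there is no bound for the number, the degree or the genus of isotrivial pencils.

\bigskip

{\bf Example 5.} Let $E$ be an elliptic curve with invariant form $dz$, and let $\alpha\neq0$ be a holomorphic $1$-form on a curve $B$ of genus at least one. The forms $dz+t\alpha$, for $t\in\CC$, define pairwise distinct regular foliations on $E\times B$. Their canonical bundle is the pull back of $K_B$, so they have volume zero. Thus the finiteness in theorem \ref{main} also fails in Kodaira dimensions $0$ and $1$.

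\begin{thebibliography}{Miy08}

\bibitem[BP12]{BP12} I. Bauer, R. Pignatelli, {\em The classification of minimal product-quotient surfaces with $p_g=0$.} Math. Comp. {\em 81} (2012), 2389--2418.

\bibitem[BP16]{BP16} I. Bauer, R. Pignatelli, {\em Product-quotient surfaces: new invariants and algorithms.} Groups Geom. Dyn. {\em 10} (2016), 319--363.

\bibitem[Bea]{Bea} A. Beauville, {\em Surfaces alg\'ebriques complexes.} Ast\'erisque {\em 54} (1978).

\bibitem[Bru03]{Bru03} M. Brunella, {\em Subharmonic variation of the leafwise Poincar\'e metric.} Invent. Math. {\em 152} (2003), 119--148.

\bibitem[Bru15]{Bru15} M. Brunella, {\em Birational geometry of foliations.} IMPA Monographs {\em 1}, Springer (2015).

\bibitem[Cam]{Cam} C. Camacho, {\em Quadratic forms and holomorphic foliations on singular surfaces.} Math. Ann. {\em 282} (1988), 177--184.

\bibitem[CS]{CS} C. Camacho, P. Sad, {\em Invariant varieties through singularities of holomorphic vector fields.} Ann. of Math. {\em 115} (1982), 579--595.

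\bibitem[Car]{Car} M. Carnicer, {\em The Poincar\'e problem in the nondicritical case.} Ann. of Math. {\em 140} (1994), 289--294.

\bibitem[vdG]{vdG} G. van der Geer, {\em Hilbert modular surfaces.} Springer (1988).

\bibitem[LN]{LN} A. Lins Neto, {\em Some examples for the Poincar\'e and Painlev\'e problems.} Ann. Sci. \'Ecole Norm. Sup. {\em 35} (2002), 231--266.

\bibitem[McQ]{McQ} M. McQuillan, {\em Canonical models of foliations.} Pure Appl. Math. Q. {\em 4} (2008), 877--1012.

\bibitem[Men]{Men} L. G. Mendes, {\em Kodaira dimension of holomorphic singular foliations.} Bol. Soc. Brasil. Mat. {\em 31} (2000), 127--143.

\bibitem[Miy87]{Miy87} Y. Miyaoka, {\em Deformations of a morphism along a foliation and applications.} Proc. Sympos. Pure Math. {\em 46}, Part 1 (1987), 245--268.

\bibitem[Miy08]{Miy08} Y. Miyaoka, {\em The orbibundle Miyaoka--Yau--Sakai inequality and an effective Bogomolov--McQuillan theorem.} Publ. Res. Inst. Math. Sci. {\em 44} (2008), 403--417.

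\bibitem[Per]{Per} J. V. Pereira, {\em On the Poincar\'e problem for foliations of general type.} Math. Ann. {\em 323} (2002), 217--226.

\bibitem[PS]{PS} J. V. Pereira, R. Svaldi, {\em Effective algebraic integration in bounded genus.} Algebr. Geom. {\em 6} (2019), 454--485.

\bibitem[Pol]{Pol} F. Polizzi, {\em Numerical properties of isotrivial fibrations.} Geom. Dedicata {\em 147} (2010), 323--355.

\bibitem[Sei]{Sei} A. Seidenberg, {\em Reduction of singularities of the differential equation $A\,dy=B\,dx$.} Amer. J. Math. {\em 90} (1968), 248--269.

\bibitem[Ser]{Ser} F. Serrano, {\em Isotrivial fibred surfaces.} Ann. Mat. Pura Appl. {\em 171} (1996), 63--81.

\bibitem[Tom]{Tom} M. Toma, {\em A short proof of a theorem of Camacho and Sad.} Enseign. Math. {\em 45} (1999), 311--316.

\end{thebibliography}
\end{document}
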